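# Multiple-high-order pole solutions with poles on the continuous spectrum for the NLS equation with quartic terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all reflectionless solutions with finitely many poles of the focusing NLS equation with quartic terms (QNLS) under non-vanishing boundary conditions (NVBC), with no rate of decay assumed. Poles may lie inside the continuous spectrum, and the NVBC hold exactly when every such pole has even order. These poles produce explicit oscillating $1/x$ tails. When their modulational gain is nonzero, they also produce fronts that recede exponentially fast, and the Sobolev norms grow exponentially although the solution stays bounded. We find the exact rate, and the exact constant when one pole dominates. The results hold for the whole focusing NLS hierarchy.

## 1 Introduction

Plane waves of the focusing NLS equation are modulationally unstable, and exact solutions on a plane wave serve as models of this instability in water waves and optics. Short pulses require higher-order dispersion. We consider the QNLS equation in the frame rotating with the background,
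$$iq_t+\tfrac12q_{xx}+(|q|^2-q_0^2)q+\gamma\big(q_{xxxx}+6(|q|^4-q_0^4)q+4|q_x|^2q+2q^2\bar q_{xx}+6\bar qq_x^2+8|q|^2q_{xx}\big)=0,\tag{1.1}$$
with the NVBC $q\to q_\pm$ as $x\to\pm\infty$, where $|q_\pm|=q_0>0$.

For the NLS equation with NVBC, the Riemann–Hilbert (RH) method has given solutions with simple, double, triple and arbitrary poles [2–5]. Wen, Fan and Chen [1] obtained a determinant formula for (1.1) with any number of poles of any orders off the continuous spectrum. Poles at the branch point give rogue waves [6]. On a zero background, high-order poles split into solitons at logarithmic distances [7, 8].

A simple pole inside the imaginary band of the spectrum gives the Akhmediev breather [9], which is periodic in $x$ and violates the NVBC. Its confluent versions have been constructed by Darboux transformations, and their curved ridges have been described at low orders [10–13]. To our knowledge, it was not known which of them satisfy the NVBC, or how their norms evolve.

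This article improves the result of [1] in three ways.

1. The formula of [1] remains nonsingular for poles inside the band, which we call embedded. With poles anywhere in the upper half plane, the NVBC hold if and only if all embedded orders are even (Theorem 4.1). The additional solutions have $q-q_\pm\notin L^1$, so they lie outside the scattering theories of [1–6].
2. The enlarged family is complete, and each member has unique data (Theorem 4.2).
3. An embedded pole with nonzero gain makes $\int|q_x|^2dx$ grow exponentially, and we compute the growth (Theorem 5.1). Such solutions start arbitrarily $H^s$-close to every solution of [1] (Corollary 5.2).

For comparison, rapidly decaying perturbations of the NLS plane wave oscillate in a wedge that widens only linearly [14]. The instability theorems of [15] give a departure of fixed size from the Peregrine and Kuznetsov–Ma breathers.

Several tools are borrowed. Formula (3.4) is the generalized Darboux transformation [8, 16, 17]. Describing dressing by points of a Grassmannian goes back to [18, 19], and removing singular points of a spectral curve by Darboux transformations goes back to [20]. Oscillating $1/x$ tails are known for the singular KdV positons [21].

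Section 2 sets up the spectral problem, and Section 3 constructs the solutions. Section 4 treats the boundary condition and completeness. Section 5 gives the long-time behavior and two examples.

## 2 The spectral problem for NVBC

Put
$$H_q=\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix},\qquad k=\sqrt{\lambda^2+q_0^2}=\lambda+O(\lambda^{-1}).$$
There is a unique formal series $R=\sigma_3+O(\lambda^{-1})$ with $R_x=i[H_q,R]$ and $R^2=I$. Indeed, the first equation fixes the off-diagonal part of each coefficient and the second fixes the diagonal part. Each real polynomial $P(\lambda)$ defines a flow of the focusing NLS hierarchy through the Lax pair
$$\psi_x=iH_q\psi,\qquad \psi_t=i(kPR)_+\psi,\tag{2.1}$$
where $+$ denotes the polynomial part. Equation (1.1) is the case
$$P=(1+4\gamma q_0^2)\lambda-8\gamma\lambda^3 .$$
Then (2.1) is the Lax pair of [1] with $i(\frac12q_0^2+3\gamma q_0^4)\sigma_3$ added to the time part. (The $q_0^3$ in the phase of [1] should read $q_0^2$.) Below, $P$ is arbitrary.

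For a constant $c$ with $|c|=q_0$, the pair (2.1) is solved by $e^{i(x+Pt)H_c}$. As in [1, 2], set $\lambda=\frac12(z-q_0^2/z)$, $k=\frac12(z+q_0^2/z)$ and $\theta=k(x+Pt)$. Then
$$H_c\Omega_c=k\Omega_c\sigma_3,\qquad \Omega_c=\begin{pmatrix}1&-\bar c/z\\ c/z&1\end{pmatrix}.$$
Let $v_c$ be the first column of $\Omega_c$. A point $\lambda_j=\lambda(z_j)$ of the upper half plane is of one of three kinds:

- *regular*: $|z_j|>q_0$ and $\operatorname{Im}z_j>0$, the case of [1];
- *embedded*: $z_j=q_0e^{i\alpha_j}$ with $0<\alpha_j<\pi/2$, so that $\lambda_j=iq_0\sin\alpha_j$ and $k_j=q_0\cos\alpha_j$;
- *branch*: $\lambda_j=z_j=iq_0$.

The *gain* of an embedded point is $\Gamma_j=2\operatorname{Im}(kP)(z_j)$. For (1.1),
$$\Gamma_j=q_0^2\sin2\alpha_j\,(1+4\gamma q_0^2+8\gamma q_0^2\sin^2\alpha_j).$$

Write $f^*(\lambda)=\overline{f(\bar\lambda)}$, and likewise in $z$. For matrices put
$$\begin{pmatrix}a&b\\ c&d\end{pmatrix}^{\#}=\begin{pmatrix}d^*&-c^*\\ -b^*&a^*\end{pmatrix},$$
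and call $E$ *symmetric* if $E^\#=E$. Both $iH_q$ and $\Omega_c$ are symmetric.

Let $e_j=(z-z_j)(z+q_0^2/\bar z_j)/(2z)$, so that $e_je_j^*=(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$. There is a constant symmetric $B$ with
$$(\lambda I+B)\Omega_c=\Omega_{c'}\operatorname{diag}(e_j,e_j^*),\qquad c'=c\,\bar z_j/z_j=c+2B_{21}.\tag{2.2}$$
To see this, note that the entries of $e_jv_{c'}-\lambda v_c$ are combinations of $1$ and $1/z$, which defines $B$. The second column follows from the substitution $z\mapsto-q_0^2/z$, which sends $e_j$ to $(z_j/\bar z_j)e_j^*$. All other factors in (2.2) are symmetric, so $B$ is too. The identity also holds with $\bar z_j$ in place of $z_j$, which exchanges $e_j$ and $e_j^*$.

## 3 The Riemann–Hilbert problem

The *data* are:

- a constant $q_{\rm s}$ with $|q_{\rm s}|=q_0$, for which we write $H,\Omega,v$ in place of $H_{q_{\rm s}},\Omega_{q_{\rm s}},v_{q_{\rm s}}$;
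- distinct poles $\lambda_1,\dots,\lambda_N$ in the upper half plane, with orders $n_j\ge1$;
- holomorphic column germs $c_j(\lambda)$ at $\lambda_j$, such that $c_j(\lambda_j)$ is nonzero and is not an eigenvector of $H(\lambda_j)$.

Put $\epsilon=\lambda-\lambda_j$. We identify $c_j$ and $\tilde c_j$ when $\det(c_j,\tilde c_j)=O(\epsilon^{n_j})$. Away from the branch point we may take $c_j=\Omega(1,-b_j)^T$, with $b_j$ holomorphic and nonzero at $z_j$. Set
$$\phi_j=e^{i(x+Pt)H}c_j,\qquad D=\sum n_j,\qquad d=\prod(\lambda-\lambda_j)^{n_j}(\lambda-\bar\lambda_j)^{n_j}.$$

Let $\mathcal O$ be the ring of holomorphic germs at $\lambda_j$. A *lattice* at $\lambda_j$ is a submodule of the rows $\mathcal O^2$ of codimension $n_j$. By the Smith normal form, it is generated by the rows of a matrix whose determinant vanishes to order $n_j$, and it contains $\epsilon^{n_j}\mathcal O^2$.

Lattices are therefore the $\epsilon$-invariant $n_j$-dimensional subspaces of the jet space $(\mathcal O/\epsilon^{n_j})^2$. They form a compact subset of a Grassmannian, where we measure distance by orthogonal projectors. All estimates of germs below refer to these jets. The data define the lattices
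$$L_j(x,t)=\{u:\ u\phi_j=O(\epsilon^{n_j})\}.\tag{3.1}$$

**Lemma 3.1.** *Let $L=(L_1,\dots,L_N)$ be any lattices.*

(a) *The norm of a symmetric polynomial of degree $<D$ is at most $C$ times the sum of the distances of its rows from the $L_j$. The constant does not depend on $L$.*

(b) *There is a unique symmetric polynomial $T=\lambda^DI+T_{D-1}\lambda^{D-1}+\cdots$ with rows in every $L_j$. It is a real-analytic and Lipschitz function of $L$. Moreover $\det T=d$, and the rows of $T$ generate each $L_j$.*

(c) *Every symmetric polynomial with rows in all $L_j$ equals $ET$ for a symmetric polynomial $E$.*

*Proof.* If a symmetric polynomial $E$ has rows in all $L_j$, then $d$ divides $\det E$. If also $\deg E<D$, then $\det E=0$. For real $\lambda$ we have $\det E=|E_{11}|^2+|E_{21}|^2$, so $E=0$. Compactness now gives (a).

The conditions on $T$ are $4D$ real linear equations in $4D$ real unknowns, and we have shown that their kernel is trivial. By Cramer's rule, $T$ is real-analytic on a neighborhood of the compact set of lattices, hence Lipschitz on that set. Since $\det T$ is monic and divisible by $d$, it equals $d$. The row module of $T$ at $\lambda_j$ thus has codimension $n_j$ and equals $L_j$.

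For (c), divide by $T$ and apply (a) to the remainder. ∎

Let arbitrary lattices evolve by $L_j(x,t)=L_j(0,0)e^{-i(x+Pt)H}$, as those in (3.1) do. The rows of $Te^{i(x+Pt)H}$ lie in fixed lattices, and so do their derivatives. By (c), $T_x+iTH$ and $T_t+iPTH$ are left polynomial multiples of $T$. Comparison of leading coefficients gives
$$T_x=iH_qT-iTH,\qquad q=q_{\rm s}+2(T_{D-1})_{21}.\tag{3.2}$$
The uniqueness of $R$ gives $R=THT^{-1}/k$. Since $T_tT^{-1}=O(\lambda^{-1})$, the second multiplier is $i(kPR)_+$. So $Te^{i(x+Pt)H}$ solves (2.1), and $q$ solves the flow.

Equation (3.2) is a polynomial ODE for the coefficients of $T$. Hence
$$\partial_x^sq=F_s(L(x,t)),\qquad s\ge0,\tag{3.3}$$
where $F_s$ is a bounded Lipschitz function on the set of lattices.

**Lemma 3.2.** *If $F_0(Le^{-iyH})$ does not depend on $y$, then $L_jH\subset L_j$ for all $j$.*

*Proof.* For a constant potential $c$ we have $R=H_c/\sqrt{\lambda^2+|c|^2}$. Since $kR=THT^{-1}$ is rational, $|c|=q_0$ and $TH=H_cT$. The rows of $T$ generate $L_j$, which proves the claim. ∎

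We now solve for $T$ in the case (3.1). Let $\Phi$ be the $2\times D$ matrix formed by the first $n_j$ Taylor coefficients of each $\phi_j$, with rows $\Phi_1,\Phi_2$. Let $J$ be the upper triangular Jordan matrix with blocks $(\lambda_j,n_j)$. Define
$$G=\int_0^\infty e^{-iyJ^\dagger}\Phi^\dagger\Phi e^{iyJ}dy,\qquad\text{so that}\qquad GJ-J^\dagger G=i\Phi^\dagger\Phi .$$
No eigenvector of $J$ is annihilated by $\Phi$, so $G$ is positive definite.

Put $\mathsf X=I-i\Phi G^{-1}(\lambda-J^\dagger)^{-1}\Phi^\dagger$. The identity for $G$ gives
$$\mathsf X(\lambda)\mathsf X(\bar\lambda)^\dagger=I,\qquad \det\mathsf X=\det(\lambda-J)/\det(\lambda-J^\dagger).$$
Hence the monic polynomial $\det(\lambda-J^\dagger)\mathsf X$ is symmetric. The Taylor coefficients of the germs $(\lambda-J^\dagger)^{-1}\Phi^\dagger\phi_j$ form the unique solution $G'$ of $G'J-J^\dagger G'=\Phi^\dagger\Phi$, which is $-iG$. Thus $\mathsf X\phi_j=O(\epsilon^{n_j})$ and $T=\det(\lambda-J^\dagger)\mathsf X$. We have proved the following.

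**Proposition 3.3.** *For all data,*
$$q=q_{\rm s}+\frac{2i}{\det G}\det\begin{pmatrix}G&\Phi_1^\dagger\\ \Phi_2&0\end{pmatrix}\tag{3.4}$$
*is a smooth solution on $\mathbb R^2$, bounded together with all its $x$-derivatives.*

To compare with [1], suppose there is no branch pole. Put
$$e=\prod e_j^{n_j},\qquad q_\circ=q_{\rm s}\prod(\bar z_j/z_j)^{n_j},\qquad M=(M_1,M_2)=T\Omega\operatorname{diag}(e,e^*)^{-1}.$$
Define $\rho=b_je^*/e$ near $z_j$, and $\rho(z)=(q_\circ/\bar q_\circ)\rho^*(-q_0^2/z)$ near $-q_0^2/\bar z_j$. Let $\nu$ run through these $2N$ points. They and their conjugates are distinct, even when some poles are embedded.

**Proposition 3.4.** *$M$ is the unique solution of the following RH problem.*

- *Analyticity: $M$ is rational. Apart from $z=0$, the column $M_1$ has poles only at the points $\nu$, and $M_2$ only at the points $\bar\nu$.*
- *Pole conditions: $M_1-\rho e^{-2i\theta}M_2$ is regular at $\nu$, and $M_2+\rho^*e^{2i\theta}M_1$ is regular at $\bar\nu$.*
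- *Normalization: $M(\infty)=I$, and $M-\Omega_{q_\circ}$ is bounded at $0$.*

*Proof.* The condition at $z_j$ is $T\phi_j=O(\epsilon^{n_j})$. The other pole conditions follow from $M^\#=M$ and $M_1(z)=(q_\circ/z)M_2(-q_0^2/z)$. The remaining properties, and $\det M=1+q_0^2/z^2$, are read off from the definition.

Let a row $m$ solve the homogeneous problem. Then $mM^{-1}$ vanishes at $0$ and $\infty$, and its only possible poles are simple ones at $\pm iq_0$. So $m=zuM/(z^2+q_0^2)$ for a constant row $u$ with $uM(\pm iq_0)=0$. By symmetry, both $(u_1,u_2)$ and $(-\bar u_2,\bar u_1)$ annihilate $M(iq_0)\ne0$. Hence $u=0$. ∎

The formula in [1, Theorem 3.1] is Cramer's rule for $\lim_{z\to\infty}zM_{21}=q$ in this problem, with $q_\circ$ written as $q_-$. It therefore equals (3.4), and its denominator never vanishes, also for embedded poles. In that case, however, $q_\circ$ need not be a boundary value of $q$.

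## 4 The boundary condition

We first find the lattices for $|x|\ge C_0(1+|t|)$, with $C_0$ large. We treat one pole at a time and drop its index. Changes of frame or local coordinate that are bounded, with bounded inverse, change distances only by bounded factors.

We use the Padé polynomials of the exponential,
$$\pi_{r,m}(y)=\int_0^\infty(h+y)^rh^me^{-h}dh=m!\,\big(y^r+r(m+1)y^{r-1}+\cdots\big).$$
A shift of the integration variable gives
$$\pi_{r,m}(y)-e^y\pi_{m,r}(-y)=O(y^{r+m+1}).\tag{4.1}$$
Away from the branch point we describe a row $u$ by $(f_1,f_2)=u\Omega$. Then
$$L=\{f_1-wf_2=O(\epsilon^n)\},\qquad w=be^{-2i\theta}.$$

**Regular poles.** Here $\operatorname{Im}k>0$. The jet of $w$ is exponentially small in $|x|$ for $x<0$, and that of $1/w$ is exponentially small for $x>0$. So $L$ is exponentially close to $L^-=\{f_1=O(\epsilon^n)\}$ or to $L^+=\{f_2=O(\epsilon^n)\}$, respectively.

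**Embedded poles.** Let $W=w(z_j)$, so that $|W|=|b(z_j)|e^{\Gamma_jt}$. Write $w=We^{x\zeta}$ with $\zeta(\lambda_j)=0$. Then
$$\zeta=-2i(k-k_j)+O\big((1+|t|)/|x|\big).$$
Thus $\zeta$ is a local coordinate, and its derivative at $\lambda_j$ is $2\tan\alpha$ up to the same error. By (4.1), a basis of $L$ is
$$\big(W\pi_{n-1-m,m}(x\zeta),\ \pi_{m,n-1-m}(-x\zeta)\big),\qquad 0\le m<n.\tag{4.2}$$
Keep only the leading monomial in each component. This changes each vector by a relative error $O(1/|x|)$, uniformly in $W$. The resulting vectors are mutually orthogonal, and proportional to
$$\Big(\frac{(-1)^mm!}{(n-1-m)!}Wx^{n-1-2m}\zeta^{n-1-m},\ \zeta^m\Big).\tag{4.3}$$

Choose $m$ so that $\log|Wx^{n-1-2m}|$ is closest to zero. In (4.3), the first component dominates by a factor of order at least $|x|$ for smaller indices, and the second does so for larger indices. Define
$$L[m,\xi]=\big(\epsilon^{n-m}\mathcal O\oplus\epsilon^{m+1}\mathcal O\big)+\mathbb C\,(\xi\epsilon^{n-1-m},\epsilon^m).$$
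Multiplying $\xi$ by $1+\delta$ moves this lattice by $O(|\delta|)$. Returning to the coordinate $\epsilon$, we obtain
$$\operatorname{dist}(L,L[m,\xi_m])\le C\frac{1+|t|}{|x|},\qquad \xi_m=\frac{(-1)^mm!}{(n-1-m)!}W(2x\tan\alpha)^{n-1-2m}.\tag{4.4}$$
Since $H$ acts as $k\sigma_3$,
$$L[m,\xi]H=L[m,-\xi],\qquad L[m,\xi]e^{-iyH}=L[m,\xi e^{-2ik_jy}].\tag{4.5}$$

If $n=2p$, put $L^\pm=\epsilon^p\mathcal O^2$. Then (4.3) also gives
$$\operatorname{dist}(L,L^\pm)\le Ce^{|\Gamma_jt|}/|x|.\tag{4.6}$$
For fixed $t$, the rows (4.2) with $m=p-1,p$ can be normalized to form the matrix
$$\mathsf G=\zeta^pI+\frac{\zeta^{p-1}}xK+O(x^{-2}),\qquad K=p\begin{pmatrix}p&-(-1)^p/W\\ (-1)^pW&-p\end{pmatrix}.\tag{4.7}$$

**The branch pole.** Here $k$ is a local coordinate in the $z$-plane, and $\mathcal O$ consists of the even germs in $k$. Since $1/z=(k-\lambda)/q_0^2$, the map $u\mapsto f=uv$ identifies $\mathcal O^2$ with all germs in $k$.

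Let $g(k)=\det(c_j,v(-k))$. The assumption on $c_j$ says that $g(0)\neq0$. Expanding $c_j$ in the vectors $v(\pm k)$ shows that $u\phi_j$ is a nonzero constant times $k^{-1}$ times the odd part of $fge^{i\theta}$. Write $ge^{i\theta}$ as an even unit times $e^{x\zeta}$, where $\zeta=ik+O((1+|t|)/|x|)$ is odd. Then
$$L=\{f:\ \text{the odd part of }fe^{x\zeta}\text{ is }O(\zeta^{2n+1})\}.$$
By (4.1), $L$ contains $\zeta^{2m}\pi_{n-m,n-m}(-2x\zeta)$ for $0\le m\le n$. The monic multiples of these polynomials are
$$\varphi_m=\zeta^{n+m}-\frac{(n-m)(n-m+1)}{2x}\zeta^{n+m-1}+O(x^{-2}).\tag{4.8}$$
Those with $m<n$ form a basis. So $L$ is within $O(1/|x|)$ of $L^\pm=\{f=O(k^n)\}$.

Let $n_0$ be the order of the branch pole, or $0$ if there is none. Put
$$a(z)=\prod_{\rm regular}(e_j/e_j^*)^{n_j},\qquad q_\pm=(-1)^{n_0}q_{\rm s}\prod_{\rm regular}(z_j/\bar z_j)^{\pm n_j}.$$
For an embedded pole of even order, define real $\tau_j^\pm$ and $\vartheta_j^\pm$ by
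$$e^{\tau_j^\pm+i\vartheta_j^\pm}=(-1)^{n_j/2}\frac{q_0}{q_\pm}\,a(z_j)^{\pm1}b_j(z_j)e^{-2i\theta(x,t,z_j)}.\tag{4.9}$$
Thus $\tau_j^\pm-\Gamma_jt$ is constant, and $\vartheta_j^\pm+2k_jx$ does not depend on $x$.

**Theorem 4.1.** *If some embedded pole has odd order, then for no $t$ does the solution (3.4) have a limit as $x\to+\infty$ or as $x\to-\infty$. If all embedded orders are even, then for each $t$, as $x\to\pm\infty$,*
$$q=q_\pm\Big[1+\frac1x\sum_{\rm embedded}\frac{n_j}{q_0\sin\alpha_j}\cosh(\tau_j^\pm+i\alpha_j)\cos\vartheta_j^\pm\Big]+O(x^{-2}).\tag{4.10}$$
*In this case $q-q_\pm$ is integrable at $\pm\infty$ if and only if there is no embedded pole.*

*Proof.* Suppose an embedded order $n_j$ is odd and $q$ has a limit at one end. Take a sequence $x_r$ tending to that end along which $L(x_r,t)\to L^\infty$. Then $F_0(L^\infty e^{-iyH})=\lim q(x_r+y,t)$ is constant. By (4.4), $L_j^\infty=L[(n_j-1)/2,\xi]$ with $|\xi|=|W|\neq0$. By (4.5), this contradicts Lemma 3.2.

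Now let all embedded orders be even. By repeated use of (2.2), the polynomial $T^\pm$ of the lattices $L^\pm$ has potential $q_\pm$ and satisfies
$$T^\pm\Omega=\Omega_{q_\pm}\operatorname{diag}(e_\pm,e_\pm^*),\qquad e_-=e_+^*=k^{n_0}\prod_{\rm regular}e_j^{n_j}\prod_{\rm embedded}(e_je_j^*)^{n_j/2}.$$
At an embedded pole, $Z=\zeta^{-p}T^\pm\Omega$ is holomorphic and invertible. Put $Y_j=Z(\lambda_j)KZ(\lambda_j)^{-1}/(2\tan\alpha_j)$ and
$$Y=\sum_{\rm embedded}\Big(\frac{Y_j}{\lambda-\lambda_j}+\frac{Y_j^\#}{\lambda-\bar\lambda_j}\Big)+\frac{in_0(n_0+1)}{2k^2}H_{q_\pm},\qquad \tilde T=(I+Y/x)T^\pm .$$
The matrix $T^\pm$ vanishes at the embedded poles, and $H_{q_\pm}T^\pm$ vanishes at $iq_0$ if $n_0\geq1$. So $\tilde T$ is a monic symmetric polynomial of degree $D$. Its rows are within $O(x^{-2})$ of every $L_j$:

- At a regular pole, they lie in $L_j^\pm$.
- At an embedded pole, the residues of $YZ$ and $ZK/\zeta$ differ by $O(1/x)$. By (4.7), $\tilde T\Omega=(Z+Z_1/x)\mathsf G+O(x^{-2})$, with $Z_1$ holomorphic and bounded.
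- At the branch pole, use $H_{q_\pm}v_{q_\pm}=kv_{q_\pm}$ and (4.8). Each entry of $\tilde Tv$ is $(h_0+\zeta h_1)\varphi_0+O(x^{-2})$, with $h_0,h_1$ even and bounded. Moreover $\zeta\varphi_0=\varphi_1-(n_0/x)\varphi_0+O(x^{-2})$.

Lemma 3.1(a) gives $T=\tilde T+O(x^{-2})$. The off-diagonal part of $H_{q_\pm}/k^2$ is $O(\lambda^{-2})$, so
$$q=q_\pm+\frac2x\sum_j\Big((Y_j)_{21}-\overline{(Y_j)_{12}}\Big)+O(x^{-2}).$$
Denote the number (4.9) by $\omega$. Multiplying out gives
$$(Y_j)_{21}=\frac{p\,q_\pm}{4q_0\sin\alpha}\Big(2p+e^{i\alpha}\omega+\frac{e^{-i\alpha}}\omega\Big),\qquad \overline{(Y_j)_{12}}=\frac{p\,q_\pm}{4q_0\sin\alpha}\Big(2p-e^{i\alpha}\bar\omega-\frac{e^{-i\alpha}}{\bar\omega}\Big).$$
This proves (4.10). The frequencies $2k_j$ are distinct and positive, and $\cosh(\tau+i\alpha_j)\ne0$. A nonempty sum in (4.10) therefore has positive mean modulus, which gives the last assertion. ∎

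Next we show that no solution is missing. A smooth potential is of *finite type* if
$$\mathsf L_x=i[H_q,\mathsf L]\tag{4.11}$$
has a nonzero traceless solution that is polynomial in $\lambda$. These are the algebro-geometric potentials [22].

They include every potential with a fundamental solution $Me^{ikx\sigma_3}$ in which $M$ is rational in $z$, with fixed poles of bounded orders located anywhere. Indeed, write $M\sigma_3M^{-1}=\mathsf L_1(\lambda)+k\mathsf L_2(\lambda)$. Both $\mathsf L_1$ and $\mathsf L_2$ solve (4.11), and since $\det M$ does not depend on $x$, their denominators can be cleared.

**Theorem 4.2.** *Formula (3.4) at $t=0$ is a bijection from the data whose embedded orders are all even onto the finite-type potentials that satisfy the NVBC.*

*Proof.* Let $q$ be such a potential, and take $\mathsf L$ of minimal degree. By (4.11), its leading coefficient is a constant multiple of $\sigma_3$, which we normalize to $\sigma_3$. Minimality makes $\mathsf L$ unique, so $\mathsf L^\#=-\mathsf L$. That is, $\mathsf L$ is Hermitian for real $\lambda$. Also $\mathsf L(x,\lambda)$ never vanishes, since a zero would persist for all $x$ and could be divided out.

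We have $\mathsf L^2=\Delta(\lambda)I$ with $\Delta$ independent of $x$. As $\mathsf L$ is Hermitian, its coefficients are bounded. Along a sequence tending to $-\infty$, its translates converge to a polynomial solution of (4.11) with potential $q_-$. By the uniqueness of $R$, this limit is $\sqrt\Delta\,H_{q_-}/k$. Hence $\Delta=d^2k^2$ for a real monic polynomial $d$. A Hermitian nilpotent matrix is zero, so $d$ has no real zeros. Let $\lambda_j$ and $n_j$ be its zeros in the upper half plane and their orders.

At $\lambda_j$ the Smith form of $\mathsf L$ is $\operatorname{diag}(1,\epsilon^r)$ with $r\ge2n_j$. So $\{u:u\mathsf L=O(\epsilon^{n_j})\}$ is a lattice, and it depends smoothly on $x$. Let $S$ be the polynomial that Lemma 3.1 assigns to these lattices.

Both $iS\mathsf L/d$ and $S_x+iSH_q$ are symmetric polynomials with rows in these lattices, because
$$(S\mathsf L/d)\mathsf L=dk^2S,\qquad (S_x+iSH_q)\mathsf L=(S\mathsf L)_x+iS\mathsf LH_q .$$
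By Lemma 3.1(c), $S\mathsf L=dHS$ with $H$ of degree one, and $S_x+iSH_q=iH_{\tilde q}S$ for some $\tilde q$. The leading term of $H$ is $\lambda\sigma_3$, and $H^2=k^2I$. Thus $H=H_{q_{\rm s}}$ with $|q_{\rm s}|=q_0$. Equation (4.11) becomes $H_x=i[H_{\tilde q},H]$. Its coefficient of $\lambda$ gives $\tilde q=q_{\rm s}$, and then $q_{\rm s}$ is constant.

Put $T=\operatorname{adj}S=dS^{-1}$. It satisfies (3.2), and $\mathsf L=THS$. At $x=0$, choose a column $c_j$ of $S$ with $THc_j\ne0$ at $\lambda_j$. Since $Tc_j=O(\epsilon^{n_j})$, the vector $c_j(\lambda_j)$ is nonzero and is not an eigenvector of $H$. The vector $Te^{ixH}c_j$ solves $\psi_x=iH_q\psi$, so it is $O(\epsilon^{n_j})$ for all $x$. Hence $q$ is given by (3.4), and the embedded orders are even by Theorem 4.1.

Conversely, for any data, $TH\operatorname{adj}T=dkR$ is a polynomial solution of (4.11). It vanishes nowhere, because $T(\lambda_j)$ has rank one and its kernel is spanned by $\phi_j(\lambda_j)$, which is not an eigenvector of $H$. It is a rational multiple of the minimal $\mathsf L$, and the multiplier has neither zeros nor poles. So it equals $\mathsf L$. Since $(\operatorname{adj}T)\mathsf L=dH\operatorname{adj}T$, we get $\operatorname{adj}T=S$. Thus $q(\cdot,0)$ determines $T$, and hence the data. ∎

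## 5 Long-time behavior

From now on all embedded orders are even. Let $\Gamma=\max|\Gamma_j|$ over the embedded poles, with $\Gamma=0$ if there are none.

The building block is a simple embedded pole on a background $c$, with $\phi=\Omega_c(1,-c\omega/q_0)^T$. Formula (3.4) then gives the Akhmediev profile $c\,\mathcal A_\alpha(\omega)$, where
$$\mathcal A_\alpha(e^{\tau+i\vartheta})=\frac{2\cos\alpha\cosh(\tau+i\alpha)}{\cosh\tau+\sin\alpha\sin\vartheta}-1.\tag{5.1}$$
This function is smooth on the Riemann sphere, with $\mathcal A_\alpha(0)=e^{-2i\alpha}$ and $\mathcal A_\alpha(\infty)=e^{2i\alpha}$.

When $\lambda_1$ is embedded, we drop the index $1$ from $n,\alpha,\tau^\pm,\vartheta^\pm$. For odd $l$ with $|l|<n$, set
$$\omega_l^\pm=-i\,\frac{\big(\frac{n-1-l}2\big)!}{\big(\frac{n-1+l}2\big)!}\,(\kappa x)^l\,e^{\tau^\pm+i\vartheta^\pm},\qquad \kappa=4q_0\cos\alpha\sin^2\alpha .$$
Let $X'=1+|t|+\sum e^{|\Gamma_jt|}$, where the sum runs over the other embedded poles.

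**Theorem 5.1.**

(a) *If $\lambda_1$ is embedded, then uniformly for $t\in\mathbb R$ and $\pm x>0$,*
$$q=q_\pm\prod_{l\ {\rm odd},\ |l|<n}\mathcal A_\alpha(\omega_l^\pm)+O(X'/|x|).\tag{5.2}$$

(b) *Let $s\ge1$ and $|t|\to\infty$. If $\Gamma=0$, then $\|\partial_x^sq\|_{L^2}^2=O(|t|)$. If $\Gamma>0$, then*
$$C^{-1}e^{\Gamma|t|}\le\|\partial_x^sq\|_{L^2}^2\le Ce^{\Gamma|t|}.$$

(c) *If $\Gamma>0$ is attained only at $\lambda_1$, then as $|t|\to\infty$,*
$$\int_{\mathbb R}|q_x|^2dx\sim4nq_0^3\cos\alpha\;\mathbf E(\sin\alpha)\,(\cosh\tau^++\cosh\tau^-),\tag{5.3}$$
*where $\mathbf E(\varkappa)=\int_0^{\pi/2}\sqrt{1-\varkappa^2\sin^2y}\,dy$.*

*Proof.* (a) For $|x|\le C_0(1+|t|)$ the claim follows from boundedness. Otherwise, by Section 4 and (3.3), we may replace $L_1$ by $L[m,\xi_m]$ and each other lattice by $L_j^\pm$. This changes each $F_s$ by $O(X'/|x|)$.

Put $p=n/2$, $l=n-1-2m$ and $\tilde e=e_\pm e_1^{p-1-m}(e_1^*)^{m-p}$. By (2.2), there is a monic symmetric $T^0$ of degree $D-1$ with
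$$T^0\Omega=\Omega_c\operatorname{diag}(\tilde e,\tilde e^*),\qquad c=q_\pm e^{-2il\alpha}.$$
The polynomial of the new lattices is $T^1T^0$. Here $T^1$ belongs to a simple pole at $\lambda_1$ with $\phi=\Omega_c(1,-w')^T$, where
$$w'=\xi_m\,a(z_1)^{\pm1}\lim_{z\to z_1}(\epsilon e_1^*/e_1)^l=\xi_m\,a(z_1)^{\pm1}\big(2iq_0e^{-2i\alpha}\cos^2\alpha\sin\alpha\big)^l .$$
Substituting (4.4) and (4.9) gives $q_0w'/c=\omega_l^\pm$. With (4.5), we get
$$\partial_x^sq=q_\pm e^{-2il\alpha}\big((-2k_1\partial_\vartheta)^s\mathcal A_\alpha\big)(\omega_l^\pm)+O(X'/|x|).\tag{5.4}$$
By the choice of $m$, the $m$ factors of (5.2) with index above $l$ equal $e^{2i\alpha}+O(1/|x|)$. The $n-1-m$ factors with index below $l$ equal $e^{-2i\alpha}+O(1/|x|)$. So (5.4) with $s=0$ gives (5.2).

(b) The lattices $L^\pm$ give a constant potential, so $F_s(L^\pm)=0$. By Section 4, in particular (4.6),
$$|\partial_x^sq|\le C\min\big(1,(1+|t|+e^{\Gamma|t|})/|x|\big).$$
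This gives both upper bounds.

For the lower bound, let $|\Gamma_1|=\Gamma>0$ and $X=e^{\Gamma|t|}$. By (4.4), for $X\le x\le2X$ the lattice $L_1$ is within $o(1)$ of a compact set $\mathcal K$ of lattices $L[m,\xi]$ with $C^{-1}\le|\xi|\le C$. Consider the continuous function
$$\mathcal I(L)=\int_0^1|F_s(Le^{-iyH})|^2dy .$$
If $\mathcal I(L)=0$, the potential of $L$ is a bounded polynomial by analyticity, hence constant. By Lemma 3.2 and (4.5), this is impossible when $L_1\in\mathcal K$. By compactness, $\mathcal I$ has a positive lower bound for $L_1$ near $\mathcal K$. Summing over the unit intervals in $[X,2X]$ gives the claim.

(c) Now $X'=o(X)$. Fix $\delta>0$. The region $|x|\le\delta X$ contributes $O(\delta X)$. For $|x|\ge\delta X$ and large $|t|$, formula (5.4) holds with $l=-\operatorname{sgn}(\Gamma_1t)$. Its error has squared $L^2$ norm $o(X)$ on this region.

There $|\omega_l^\pm|=(|x|/X_\pm)^l$ with $X_\pm=ne^{|\tau^\pm|}/(2\kappa)$, and the argument of $\omega^\pm_l$ is $-2k_1x$ plus a function of $t$. After the rescaling $|x|=X_\pm y$, the argument oscillates ever faster. By the Riemann–Lebesgue lemma and dominated convergence, we may replace $|\partial_\vartheta\mathcal A_\alpha|^2$ by its mean in $\vartheta$.

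For $A>B>0$, the mean of $\cos^2\vartheta/(A+B\sin\vartheta)$ is $(A-\sqrt{A^2-B^2})/B^2$. Differentiate three times in $A$, and use $|\cosh(\tau+i\alpha)|^2=\cosh^2\tau-\sin^2\alpha$. The required mean is
$$\mu(\tau)=\frac{2\cos^2\alpha\sin^2\alpha\,\cosh\tau}{(\cosh^2\tau-\sin^2\alpha)^{3/2}} .$$
It is even in $\tau$. The substitution $\operatorname{sech}\tau=\sin h$ gives
$$\int_0^\infty\mu(\log y)\,dy=4\cos^2\alpha\sin^2\alpha\int_0^{\pi/2}\frac{dh}{(1-\sin^2\alpha\sin^2h)^{3/2}}=4\sin^2\alpha\;\mathbf E(\sin\alpha).$$
Let $|t|\to\infty$ and then $\delta\to0$. The half-line $\pm x>0$ contributes asymptotically
$$4k_1^2q_0^2X_\pm\cdot4\sin^2\alpha\;\mathbf E(\sin\alpha)=2nq_0^3\cos\alpha\;\mathbf E(\sin\alpha)\,e^{|\tau^\pm|}.$$
Adding the two contributions gives (5.3). ∎

When $\lambda_1$ is the only embedded pole and its gain is nonzero, (5.2) shows $n/2$ fronts on each side. They are Akhmediev profiles centered at
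$$|x|=\frac1\kappa\left[\frac{\big(\frac{n-1+l}2\big)!}{\big(\frac{n-1-l}2\big)!}\,e^{|\tau^\pm|}\right]^{1/l},\qquad l=1,3,\dots,n-1 .$$

**Corollary 5.2.** *Let $q$ be a solution (3.4) without embedded poles, such as the plane wave, a rogue wave or a solution of [1]. Let $iq_0\sin\alpha$ be an embedded point with gain $\Gamma_\alpha\neq0$. For every $s\ge0$ and $\delta>0$ there is a global solution $\tilde q$ with the same boundary values such that*
$$\|\tilde q(\cdot,0)-q(\cdot,0)\|_{H^s}<\delta,\qquad \sup_{x,t}|\tilde q-q|\le4q_0\sin\alpha,$$
*and, for some $c>0$ and all large $|t|$,*
$$\|\tilde q(\cdot,t)-q(\cdot,t)\|_{H^1}\ge ce^{|\Gamma_\alpha t|/2}.$$

*Proof.* Add a double pole at $iq_0\sin\alpha$ with $b=1+i\beta\epsilon$, where $\beta>0$ is large. At $t=0$ we have $w=W(1+y\epsilon)+O(\epsilon^2)$, with $|W|=1$ and $y=2x\tan\alpha+i\beta$. The new lattice is spanned by
$$\big(\epsilon+1/y,\ 1/(Wy)\big),\qquad \big(-W/y,\ \epsilon-1/y\big).$$
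It is within $O(1/|y|)$ of $\epsilon\mathcal O^2$, and this last lattice only multiplies $T$ by a scalar. By (3.3), $\tilde q-q$ and all its $x$-derivatives are $O(1/|y|)$ at $t=0$. So the initial $H^s$ distance is $O(\beta^{-1/2})$.

By Lemma 3.1(c), raising the order of the new pole by one multiplies $T$ by a symmetric factor $\lambda I+B$. Here $|B_{11}|^2+|B_{21}|^2=\det B=q_0^2\sin^2\alpha$. Each of the two steps therefore changes $q$ by at most $2q_0\sin\alpha$. The growth follows from Theorem 5.1(b), applied to $\tilde q$ and to $q$. ∎

For (1.1), every sufficiently small $\alpha>0$ has nonzero gain. So $\tilde q$ can also be kept arbitrarily close to $q$ in $L^\infty(\mathbb R^2)$.

**Second-order embedded pole solution.** In (1.1), take $q_0=q_{\rm s}=1$, $z_1=e^{i\pi/4}$, $n_1=2$ and $b_1=1$. Then $\Gamma_1=1+8\gamma$, and
$$q=1-\frac{2\sqrt2}{x}\cosh\Big(\Gamma_1t+\frac{i\pi}4\Big)\cos(\sqrt2x)+O(x^{-2}).$$
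For $\gamma\ne-1/8$, the two fronts lie at $|x|=e^{|\Gamma_1t|}/\sqrt2$, and
$$\int_{\mathbb R}|q_x|^2dx\sim8\sqrt2\;\mathbf E(1/\sqrt2)\cosh\Gamma_1t .$$

**Mixed second-order embedded and first-order regular pole solution.** Add a simple pole at $z_2=1+i$. Then $q_\pm=\pm i$ and
$$|a(z_1)|=\frac{|z_1^2-z_2^2|}{|z_1^2-\bar z_2^2|}=\frac13 .$$
One front is now three times as far from the origin as before, and the other is one third as far. The growth constant is multiplied by $5/3$, whatever the norming constant of $z_2$.
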